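\documentclass[a4paper,abstracton]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\fd}{\operatorname{fd}}
\newcommand{\wdim}{\operatorname{wdim}}
\newcommand{\gldim}{\operatorname{gldim}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\Lot}{\otimes^{\mathbb L}}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CO}{\mathcal O}
\newcommand{\CP}{\mathcal P}
\newcommand{\fa}{\mathfrak a}
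\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}

\title{The homological dimension of the absolute integral closure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $R$ be an excellent domain of characteristic $p>0$ and dimension $d\geq 1$. We show that its absolute integral closure $R^+$ has weak dimension exactly $2d-1$, provided that some prime of height $d$ has a residue field which is not algebraic over $\FF_p$. If moreover $R$ is countable, the global dimension of $R^+$ is $2d$. The main step is a generic vanishing theorem which produces non-free Cohen--Macaulay modules of rank one over the local rings of $R^+$. Without the assumption on the residue field, the weak dimension is $2d-2$ or $2d-1$, and the smaller value occurs.
\end{abstract}

\addsec{Introduction}

The absolute integral closure $R^+$ of a domain $R$, introduced by Artin in \cite{Art}, is the integral closure of $R$ in an algebraic closure of its fraction field. In positive characteristic it shares two basic properties with regular rings: it is Cohen--Macaulay, and its weak dimension is finite. For a regular ring, the weak dimension and the global dimension are both equal to the Krull dimension. In this paper we address the problem of computing these two invariants for $R^+$.

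We first recall what is known. Hochster and Huneke proved that $R^+$ is a big Cohen--Macaulay algebra if $R$ is an excellent local domain of characteristic $p$ (\cite{HH}). Aberbach and Hochster showed in \cite{AH} that certain quotients of $R^+$ by radical ideals have finite flat dimension. They also showed that $R^+$ is usually not coherent, so its weak dimension cannot be read off from its residue fields. Asgharzadeh took up the computation of the global dimensions of $R^+$ and of the perfection $R_\perf$, and carried it out in a number of special cases (\cite{Asg1}, \cite{Asg2}). Finiteness for arbitrary singularities is due to Bhatt and Scholze (\cite[Section 11]{BS}). In dimension $d$ one has the upper bounds $2d$ and $2d+1$ for the weak and the global dimension of $R_\perf$, which go back to Gabber; see \cite[Remark 11.6]{BS} and \cite{Asg2}. The first bound passes to $R^+$. Thus the general estimate was $d\leq \wdim R^+\leq 2d$, and we know of no earlier computation of the value for $d\geq 3$. Other homological questions about these rings are discussed in \cite{AP}.

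In Section 2 we improve the upper bound to $2d-1$. We follow the usual d\'evissage by almost purity, but stop it at a curve and apply the Hartshorne--Lichtenbaum theorem there.

To reach this bound we need a class in $\Tor_{2d-1}$ which survives in every finite extension of $R$. We obtain it from a non-trivial line bundle without intermediate cohomology on the punctured spectrum of a local ring of $R^+$. Such a bundle is constructed in Section 3 by mapping the punctured spectrum to an ordinary abelian variety. Non-torsion divisor classes were already used in \cite{AH} as an obstruction to coherence. The new point is the vanishing of their cohomology, for which we adapt the generic vanishing arguments of Hacon (\cite{Hac}) and of Hacon and Patakfalvi (\cite{HP}) to the local situation. Section 4 puts these results together and treats the global dimension. The outcome is as follows.

\begin{theorem*}
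Let $R$ be an excellent domain of characteristic $p>0$ and finite dimension $d\geq 1$.
\begin{enumerate}[(a)]
\item If $R$ has a prime of height $d$ whose residue field is not algebraic over $\FF_p$, then
\[
\wdim R^+=2d-1.
\]
\item In all cases $2d-2\leq \wdim R^+\leq 2d-1$. If $d=2$ and all primes of height two have finite residue fields, then $\wdim R^+=2$.
\item We have $\gldim R^+\geq \wdim R^++1$, with equality if $R$ is countable.
\item If $d\geq 2$ and $R$ is complete local or of finite type over a field, then $\gldim R^+$ is finite if and only if $|R|<\aleph_\omega$.
\end{enumerate}
\end{theorem*}

\begin{corollary*}
Let $R$ be a domain of dimension $d\geq 1$ and of finite type over a field $k$ of characteristic $p$ which is not algebraic over $\FF_p$. Then $R^+$ has weak dimension $2d-1$. If $k$ is countable, $R^+$ has global dimension $2d$.
\end{corollary*}

The second statement of (b) shows that the hypothesis in (a) cannot be dropped. When that hypothesis fails and $d\geq 3$, we do not decide between $2d-2$ and $2d-1$. When it fails and $d=2$, we treat only finite residue fields.

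\section*{Notation and conventions}

All rings are commutative $\FF_p$-algebras, and $F$ denotes the Frobenius. The perfection $R_\perf$ is the colimit of $R$ along $F$. We write $\fd_A$ for the flat dimension of an $A$-module. The weak dimension $\wdim A$ and the global dimension $\gldim A$ are the suprema of the flat and of the projective dimensions of all $A$-modules. Lower indices on the homology of a complex are homological, so $H_i=H^{-i}$.

\section{Review of perfect rings and absolute integral closures}

\subsection{Perfect rings and weak dimension}

The weak dimension of a ring is the supremum of those of its local rings. If $A\to B$ is faithfully flat, then $\wdim A\leq\wdim B$. The formation of $\Tor$ commutes with filtered colimits in the ring and the two modules simultaneously. In particular, $\wdim \varinjlim A_\lambda\leq\sup\wdim A_\lambda$.

\begin{lemma}[{\cite[Lemma 3.16]{BS}}]\label{indep}
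If $B\leftarrow A\to C$ are maps of perfect rings, then $B\otimes_AC$ is perfect and $\Tor_i^A(B,C)=0$ for $i>0$.
\end{lemma}

Let $(A,\fm)$ be a local ring such that $\fm$ is the radical of a finitely generated ideal. The functor $R\Gamma_\fm$ is the tensor product with the extended \v Cech complex on generators of that ideal. It is the identity on complexes whose cohomology is supported at $\fm$. All our non-zero $\Tor$ groups come from the following observation.

\begin{lemma}\label{shift}
Let $M$ and $M'$ be $A$-modules whose local cohomology is concentrated in degrees $a$ and $b$ respectively. Then
\[
\Tor^A_n\bigl(H^a_\fm(M),H^b_\fm(M')\bigr)\cong H_\fm^{a+b-n}(M\Lot_AM').
\]
\end{lemma}
\begin{proof}
Take cohomology in $R\Gamma_\fm(M)\Lot_AR\Gamma_\fm(M')\cong R\Gamma_\fm(M\Lot_AM')$.
\end{proof}

\subsection{The local rings of $R^+$}\label{local}

Let $R$ be an excellent domain and let $(A,\fm,\kappa)$ be the localization of $R^+$ at a prime of height $d$. It is a perfect normal domain with algebraically closed fraction field. It is the filtered union of the corresponding local rings $R'$ of the finite normal extensions of $R$ in $R^+$. We call these rings the \emph{stages} of $A$. They are excellent normal local domains, and they have dimension $d$ by going-down.

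We fix a system of parameters $x_1,\dots,x_d$ of some stage and consider only later stages. Then $\fm$ is the radical of $(x_1,\dots,x_d)A$. We write $U$ and $U'$ for the punctured spectra of $A$ and $R'$. The scheme $U$ is the limit of the $U'$ along affine maps. Hence vector bundles on $U$, their cohomology classes, and morphisms from $U$ to varieties over a finite field are defined over some stage.

\begin{theorem}[\cite{HH}]\label{CM}
Every system of parameters of an excellent local domain $S$ is a regular sequence on $S^+$.
\end{theorem}

Since $A$ is a localization of $(R')^+$, it follows that $H^i_\fm(A)=0$ for $i\neq d$.

\begin{lemma}\label{section}
Every finite surjective morphism onto $\Spec A$ or onto $U$ has a section. The group $\Pic U$ is torsion-free.
\end{lemma}
\begin{proof}
A dominant component of the source, with its reduced structure, is finite and birational over the normal target. It therefore maps isomorphically. For the second claim, apply the first to the $\mu_n$-torsor defined by a trivialization of $L^n$.
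\end{proof}

\section{From cohomological dimension to weak dimension}

\subsection{Closed subschemes and almost regularity}

\begin{lemma}\label{cd}
Let $\fa$ be an ideal of a Noetherian ring $R$ and let $i\geq1$. If $H^i_\fa(G)=0$ for every $R$-module $G$, then $(R/\fa)_\perf$ has flat dimension less than $i$ over $R_\perf$.
\end{lemma}
\begin{proof}
Let $P_\bullet$ be a free resolution of $R/\fa$ and let $G$ be the cokernel of $P_{i+1}\to P_i$. The projection $P_i\to G$ defines a class $\xi\in\Ext^i_R(R/\fa,G)$. For every $R$-module $N$, the map $\Tor_i^R(R/\fa,N)\to G\otimes_RN$ induced by $\xi$ is injective. Since $H^i_\fa(G)=0$, the class $\xi$ vanishes in $\Ext^i_R(R/\fa^{[q]},G)$ for some $q=p^e$. Therefore
\begin{equation}\label{zero}
\Tor_i^R(R/\fa^{[q]},N)\longrightarrow\Tor_i^R(R/\fa,N)
\end{equation}
is zero for every $N$.

Write $R_\perf$ as the colimit of copies $R_n$ of $R$ along $F^e$, and let $\fa_n\subseteq R_n$ be the copy of $\fa$. For an $R_\perf$-module $N$ we have
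\[
\Tor_i^{R_\perf}\bigl((R/\fa)_\perf,N\bigr)=\varinjlim_n\Tor_i^{R_n}(R_n/\fa_n,N).
\]
As $\fa_nR_{n+1}=\fa_{n+1}^{[q]}$, every transition map factors through the map \eqref{zero} for $R_{n+1}$. So the colimit vanishes.
\end{proof}

The next lemma is a form of almost purity in characteristic $p$.

\begin{lemma}\label{almost}
Let $R$ be a complete Noetherian local ring of dimension $e\geq1$ and put $A=R_\perf$. There is a non-unit $f\in R$ with $\dim R/fR=e-1$ such that the kernel $J$ of $A\to(R/fR)_\perf$ satisfies
\[
J\otimes_A\Tor_i^A(N,N')=0
\]
for all $A$-modules $N,N'$ and all $i>e$.
\end{lemma}
\begin{proof}
The ring $R$ is finite over a subring $S_0=K[[z_1,\dots,z_e]]$, say with generators $r_1,\dots,r_m$. Put $S=(S_0)_\perf$, so that $\wdim S\leq e$. Let $\mu\colon A\otimes_SA\to A$ be the multiplication. The generic fiber of $A$ over $S$ is a finite product of finite separable field extensions. Clearing denominators in its separability idempotent, we find $0\neq f\in S$ and $\eta\in A\otimes_SA$ with
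\[
\mu(\eta)=f,\qquad (r_j\otimes1-1\otimes r_j)\,\eta=0\quad\text{for all }j.
\]
After raising $\eta$ to a suitable power of $p$ and multiplying by $z_1$, we may assume that $f$ lies in the maximal ideal of $S_0$. Then $\dim R/fR=e-1$.

The kernel of $\mu$ is generated by the $p$-power roots of the elements $r_j\otimes1-1\otimes r_j$. Since $A\otimes_SA$ is perfect, hence reduced, this kernel annihilates $\eta^{1/q}$ for every power $q$ of $p$. Thus multiplication by $f^{1/q}$ on the bimodule $A$ factors through the bimodule $A\otimes_SA$. The latter equals $A\Lot_SA$ by Lemma \ref{indep}. Applying $N\Lot_A(-)\Lot_AN'$, we see that multiplication by $f^{1/q}$ on $\Tor_i^A(N,N')$ factors through $\Tor_i^S(N,N')$, which is zero for $i>e$.

The elements $f^{1/q}$ generate $J$, so $J$ annihilates $\Tor_i^A(N,N')$ for $i>e$. The claim follows because $J=J^2$.
\end{proof}

\subsection{The upper bound}

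\begin{theorem}\label{upper}
If $R$ is an excellent normal domain of finite dimension $d\geq1$, then $\wdim R_\perf\leq 2d-1$.
\end{theorem}
\begin{proof}
We may assume that $R$ is local. The completion of its strict henselization is a normal domain of the same dimension and is faithfully flat over $R$. Perfection preserves faithful flatness. So we may assume that $R$ is complete with separably closed residue field.

Choose $f_1,\dots,f_{d-1}$ successively, where $f_{c+1}$ is given by Lemma \ref{almost} for the ring $R_c=R/(f_1,\dots,f_c)$ of dimension $d-c$. Put $A=R_\perf$ and $A_c=(R_c)_\perf$, and let $J_c$ be the kernel of $A_c\to A_{c+1}$. By Lemma \ref{cd} we have $\fd_AA_c\leq c$, and $J_c$ is flat over $A_c$. The module $A$ has a filtration with quotients $J_0,\dots,J_{d-2}$ and $A_{d-1}$.

Let $N,N'$ be $A$-modules and put $C=N\Lot_AN'$. It suffices to show that the derived tensor product of $C$ with each of these quotients has no homology above degree $2d-1$. The complexes $N_c=N\Lot_AA_c$ and $N'_c=N'\Lot_AA_c$ have homology in degrees $0,\dots,c$, and
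\[
C\Lot_AJ_c\cong(N_c\Lot_{A_c}N'_c)\otimes_{A_c}J_c.
\]
The homology of this complex in degree $n$ is filtered by subquotients of the modules $J_c\otimes_{A_c}\Tor_i^{A_c}(H_a(N_c),H_b(N'_c))$ with $a+b+i=n$. By the choice of $f_{c+1}$, it vanishes for $n>2c+(d-c)$, and in particular for $n>2d-2$.

For the last quotient we have $C\Lot_AA_{d-1}\cong N\Lot_AN'_{d-1}$. So it remains to prove that $\fd_AG\leq d$ for every $A_{d-1}$-module $G$. The product of the finitely many minimal primes of $A_{d-1}$ is zero. By filtering $G$, we may therefore assume that it is a module over $V=(R/\fp)_\perf$ for a prime $\fp$ with $\dim R/\fp=1$.

The normalization of $R/\fp$ is a discrete valuation ring. Since the residue field of $R$ is separably closed, the normalization map is a universal homeomorphism and induces an isomorphism on perfections. Hence $V$ is a valuation ring and $\fd_VG\leq1$. On the other hand, $R$ is a complete local domain and $\fp$ is not its maximal ideal. The Hartshorne--Lichtenbaum theorem (\cite[Theorem 3.1]{Har}) says that in this situation $H^d_\fp$ vanishes on all $R$-modules. Lemma \ref{cd} gives $\fd_AV\leq d-1$, and so $\fd_AG\leq d$.
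\end{proof}

\begin{corollary}\label{upperplus}
If $R$ is an excellent domain, every local ring $A$ of $R^+$ of dimension $d\geq1$ satisfies $\wdim A\leq2d-1$.
\end{corollary}
\begin{proof}
The ring $A$ is the filtered union of the perfections of its stages.
\end{proof}

\section{Generic vanishing on the punctured spectrum}

We use the notation of Section \ref{local}. Throughout this section we assume that $d\geq2$ and that $\kappa$ is not algebraic over $\FF_p$.

By \cite{HZ}, over every sufficiently large finite field there is an absolutely simple ordinary abelian variety of dimension $d-1$. Fix such a variety $Y$ over a finite field $k\subset A$. Products of schemes are taken over $k$. Graded Noether normalization, applied to the section ring of a symmetric ample line bundle, gives a finite surjection $\varphi\colon Y\to\PP_k^{d-1}$ such that $H=\varphi^*\CO(1)$ is symmetric. By Lemma \ref{section}, the morphism $(x_1:\dots:x_d)\colon U\to\PP_k^{d-1}$ lifts to a morphism
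\[
\rho\colon U\longrightarrow Y.
\]
By construction, $\rho^*H$ is trivial.

For a $k$-scheme $Z$ and $a,b\in Y(Z)$, we put
\[
\Lambda(a,b)=(a+b)^*H\otimes a^*H^{-1}\otimes b^*H^{-1}\in\Pic Z.
\]
By the theorem of the cube, $\Lambda$ is additive in each variable.

Choose $\tau\in A$ whose image in $\kappa$ is transcendental over $k$. By Lemma \ref{section}, the point $(1:\tau:0:\dots:0)$ lifts to some $t\in Y(A)$. Its reduction $\bar t\in Y(\kappa)$ is not algebraic over $k$, so it has infinite order. The aim of this section is the following result.

\begin{theorem}\label{GV}
For every $t\in Y(A)$ whose reduction $\bar t$ has infinite order, the line bundle $L_t=\Lambda(\rho,t)$ on $U$ has the following properties.
\begin{enumerate}[(a)]
\item $H^j(U,L_t)=0$ for $0<j<d-1$.
\item $L_t$ is not trivial.
\end{enumerate}
\end{theorem}

\subsection{Vanishing in a family}

Let $T\subset Y$ be the preimage under $\varphi$ of the complement of a hyperplane. It is a dense affine open subset. Let $y$ denote the second projection of $U\times Y$, and consider the line bundle $\CP=\Lambda(\rho,y)$ on $U\times Y$.

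\begin{lemma}\label{family}
We have $H^j(U\times T,\CP)=0$ for $0<j<d-1$.
\end{lemma}
\begin{proof}
This group is the colimit over $n\geq1$ of $H^j(U\times Y,\CP\otimes y^*H^n)$. Fix $n$. By Lemma \ref{section} there is $\sigma\in Y(U)$ with $\rho=n\sigma$. Since $H$ is symmetric, $\sigma^*H^{n^2}\cong\rho^*H$ is trivial. As $\Pic U$ is torsion-free, $\sigma^*H$ is trivial. Consequently
\[
\CP\otimes y^*H^n\cong\Lambda(\sigma,y)^n\otimes y^*H^n\cong(\sigma+y)^*H^n.
\]
Translation by $\sigma$ is an automorphism of $U\times Y$ which identifies the last bundle with $y^*H^n$. An ample bundle on $Y$ has no higher cohomology, so
\[
H^j(U\times Y,\CP\otimes y^*H^n)\cong H^j(U,\CO_U)\otimes_kH^0(Y,H^n).
\]
Finally, $H^j(U,\CO_U)=H^{j+1}_\fm(A)=0$ by Theorem \ref{CM}.
\end{proof}

\subsection{Compatibility with specialization}

Cohomology commutes with specialization on a dense open subset of the parameter space, but this subset depends on the stage. We prove a version of the former statement which allows arbitrary residue fields. It is a variant of generic base change for local cohomology, for which see \cite{Smi}.

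\begin{lemma}\label{basechange}
Let $(R',\fm',K)$ be a Noetherian local $k$-algebra with punctured spectrum $U'$, and let $\CP'$ be a line bundle on $U'\times T$. There is a dense open subset $T_0\subseteq T_K$ with the following property. For every $s\in T(R')$ whose reduction $\bar s$ lies in $T_0$, and every $j\geq1$, the map
\[
H^j(U'\times T,\CP')\longrightarrow H^j\bigl(U',(\mathrm{id},s)^*\CP'\bigr)
\]
is surjective.
\end{lemma}
\begin{proof}
Put $B=R'\otimes_k\CO(T)$ and $\mathcal H^j=H^j(U'\times T,\CP')$. We regard $R'$ as a $B$-module via $s$. The \v Cech complex of $\CP'$ on generators of $\fm'$ is a bounded complex of flat $B$-modules, and its tensor product with $R'$ computes the target of our map. So it suffices to achieve
\begin{equation}\label{torvan}
\Tor_i^B(\mathcal H^j,R')=0\quad\text{for all } i,j\geq1.
\end{equation}
If $M$ is a finite $B$-module extending $\CP'$, then $\mathcal H^j=H_{\fm'}^{j+1}(M)$. This module and the groups in \eqref{torvan} are $\fm'$-power torsion, so they do not change when we complete $R'$. Hence we may assume that $R'$ is a quotient of $S=K[[z_1,\dots,z_n]]$. The finite field $k$ lies in the coefficient field $K$.

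Put $D=K\otimes_k\CO(T)$, $\tilde B=S\otimes_KD$ and $I=(z_1,\dots,z_n)\tilde B$. Then $D$ is a domain and $\tilde B$ is a regular Noetherian ring with quotient $B$. Let $Q$ be the dual of a bounded resolution of $M$ by finite projective $\tilde B$-modules. We have $R\Gamma_I(\tilde B)\cong\varinjlim_m\Hom_D(\tilde B/I^m,D)[-n]$, and therefore
\[
R\Gamma_I(M)\cong\varinjlim_m\Hom_D(Q/I^mQ,D)[-n].
\]
Put $N^i=H^i(Q)$. The $I$-adic associated graded module of $N^i$ is finite over $D[z_1,\dots,z_n]$. By generic freeness, there is $0\neq f\in D$ such that all the modules $(I^mN^i/I^{m+1}N^i)_f$ are projective over $D_f$. By the Artin--Rees lemma, the pro-systems $(N^i/I^mN^i)_m$ and $(H^i(Q/I^mQ))_m$ are isomorphic. So after inverting $f$, the colimit of the universal coefficient spectral sequences degenerates, and we obtain
\[
H_I^{n-i}(M)_f\cong\varinjlim_m\Hom_D(N^i/I^mN^i,D)_f.
\]
It follows that $(\mathcal H^j)_f$ has an exhaustive increasing filtration by $B_f$-submodules whose successive quotients $G$ are killed by $\fm'$ and are projective over $D_f$.

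Let $T_0=\Spec D_f$ and suppose $\bar s\in T_0$. Then $s$ maps $f$ to a unit of $R'$, so inverting $f$ does not affect \eqref{torvan}. A $B$-free resolution of $R'$ consists of flat $R'$-modules, so modulo $\fm'$ it becomes a $D$-free resolution of $K$. Thus $\Tor_i^B(G,R')=\Tor_i^D(G,K)=0$ for $i\geq1$ and for each of the quotients $G$. This proves \eqref{torvan}.
\end{proof}

We will move $\bar t$ into $T_0$ by multiplying it by a power of $p$. The next lemma is a special case of a result of Pink and Roessler (\cite{PR}), and we include the short argument.

\begin{lemma}\label{dense}
If $\bar t\in Y(\kappa)$ has infinite order, then $\{p^e\bar t\mid e\geq0\}$ is Zariski dense in $Y_\kappa$.
\end{lemma}
\begin{proof}
The closure of this set has some dimension $w\geq1$, and the finite map $[p]$ sends it into itself. So it has a component $W$ of dimension $w$ with $[q]W=W$ for some power $q>1$ of $p$. Suppose that $W\neq Y_\kappa$. As $Y_\kappa$ is simple, the group $\Sigma=\{a\in Y(\kappa)\mid W+a=W\}$ is finite. Replacing $q$ by a power, we may assume that $q^w>|\Sigma|$.

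Since $[q]^*H\cong H^{q^2}$, the map $[q]\colon W\to W$ has degree $q^{2w}$. Since $Y$ is ordinary, $[q]$ is an iterated relative Frobenius, which has degree $q^w$ on $W$, followed by an \'etale isogeny. Hence a general fiber of $[q]\colon W\to W$ has $q^w$ points. Any two of them differ by an element of the finite group $Y[q](\kappa)$. But $W\cap(W-a)$ is a proper closed subset of $W$ for $a\notin\Sigma$. So a general fiber has at most $|\Sigma|$ points, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{GV} (a)]
Let $\alpha\in H^j(U,L_t)$ with $0<j<d-1$. Choose a stage $R'\supseteq k$ over which $\rho$ and $t$ are defined, and such that $\alpha$ comes from a class $\alpha'\in H^j(U',L_t)$. Apply Lemma \ref{basechange} to $\CP'=\Lambda(\rho,y)$ on $U'\times T$. By Lemma \ref{dense} there is an $e$ with $p^e\bar t\in T_0$. Since $R'$ is local, $s=p^et$ belongs to $T(R')$. We have
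\[
(F^e)^*L_t\cong L_t^{p^e}\cong(\mathrm{id},s)^*\CP'.
\]
So $(F^e)^*\alpha'$ is the restriction of a class in $H^j(U'\times T,\CP')$. That class vanishes on $U\times T$ by Lemma \ref{family}, whence $(F^e)^*\alpha=0$. As $F$ is an automorphism of the scheme $U$, we conclude that $\alpha=0$.
\end{proof}

\subsection{Non-triviality}

\begin{proof}[Proof of Theorem \ref{GV} (b)]
Suppose that $L_t$ is trivial. Choose a stage $R'\supseteq k$, with residue field $K$, over which $\rho$, $t$ and a trivialization are defined. Let $X$ be the normalized blow-up of $\Spec R'$ in $(x_1,\dots,x_d)$. Let $E$ be the Cartier divisor on $X$ defined by this ideal, so that $X\setminus E=U'$. The $x_i$ define a morphism $X\to\PP_k^{d-1}$. As $X$ is normal and $\varphi$ is finite, $\rho$ extends to $X$, and $\rho^*H\cong\CO_X(-E)$.

The bundle $\Lambda(\rho,t)$ on $X$ is trivial on $U'$. So it is isomorphic to $\CO_X(\Delta)$ for a Cartier divisor $\Delta$ supported on $E$. Since $\Pic R'=0$, for every $n\in\ZZ$ we have
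\[
\CO_X(n\Delta-E)\cong\Lambda(\rho,nt)\otimes\rho^*H\cong(\rho+nt)^*H,
\]
and this bundle is globally generated. A global section of $\CO_X(n\Delta-E)$ is a rational function which is regular on $U'$. It lies in $R'$, because $R'$ is normal of dimension at least two. Hence $n\Delta-E\leq0$ for every $n\in\ZZ$, which forces $\Delta=0$.

The closed fiber of the blow-up of a parameter ideal is $\PP_K^{d-1}$. Therefore some reduced component of the closed fiber of $X$ is finite and surjective over $Y_K$. We have just seen that the pull-back of $\Lambda(\mathrm{id},\bar t)\in\Pic Y_K$ to this component is trivial. Taking norms, we find that $\Lambda(\mathrm{id},n\bar t)$ is trivial for some $n\geq1$. Since $H$ is ample, the points $b\in Y(K)$ for which $\Lambda(\mathrm{id},b)$ is trivial form a finite group. So $\bar t$ has finite order, a contradiction.
\end{proof}

\section{The homological dimensions of $R^+$}

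\subsection{The weak dimension}

Let $(A,\fm,\kappa)$ be as in Section \ref{local}, of dimension $d\geq2$.

\begin{theorem}\label{lower}
If $\kappa$ is not algebraic over $\FF_p$, then $\wdim A=2d-1$.
\end{theorem}
\begin{proof}
Choose $t$ as in Theorem \ref{GV}, and put $M=\Gamma(U,L_t)$ and $M'=\Gamma(U,L_t^{-1})$. We have $H^0_\fm(M)=H^1_\fm(M)=0$, and $H^i_\fm(M)=H^{i-1}(U,L_t)$ for $i\geq2$. The same holds for $M'$ and $L_t^{-1}\cong L_{-t}$. By Theorem \ref{GV} (a), the local cohomology of both modules is concentrated in degree $d$.

Let $\fa$ be the image of the pairing $M\otimes_AM'\to\Gamma(U,\CO_U)=A$. If $\fa=A$, then, as $A$ is local, the product of some $s\in M$ and some $s'\in M'$ is a unit. Then $s$ trivializes $L_t$, which contradicts Theorem \ref{GV} (b). So $A/\fa\neq0$.

Let $C$ be the cone of $M\Lot_AM'\to A$. It is acyclic on $U$, so $H^0_\fm(C)=H^0(C)=A/\fa$. Since $H^0_\fm(A)=H^1_\fm(A)=0$, Lemma \ref{shift} yields
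\[
\Tor^A_{2d-1}\bigl(H^d_\fm(M),H^d_\fm(M')\bigr)\cong H^1_\fm(M\Lot_AM')\cong A/\fa\neq0.
\]
The opposite inequality is Corollary \ref{upperplus}.
\end{proof}

For arbitrary residue fields we use two divisors which meet only at the closed point, as in the classical example of two planes in a quadric cone.

\begin{proposition}\label{lower2}
In all cases $\wdim A\geq2d-2$.
\end{proposition}
\begin{proof}
After homogenization, the equation $x_1z^{d-1}+x_2z^{d-2}+\dots+x_d=0$ defines a closed subscheme of $\PP^1_U$ which is finite and surjective over $U$. A section gives a morphism $z\colon U'\to\PP^1$ over some stage $R'$. Since $x_1,x_d\neq0$, we may view $z$ as a non-zero rational function. It does not lie in $R'$, for otherwise $x_d\in(x_1,\dots,x_{d-1})$. By symmetry $z^{-1}\notin R'$.

So $z$ has a zero at a prime $\fp$ of height one and a pole at a prime $\fq$ of height one. Since $z$ is a morphism on $U'$, the ideal $\fp+\fq$ is primary to the maximal ideal. Choose primes $P$ and $Q$ of $A$ over $\fp$ and $\fq$. The rings $A/P$ and $A/Q$ are localizations of $(R'/\fp)^+$ and $(R'/\fq)^+$. By Theorem \ref{CM}, their local cohomology is concentrated in degree $d-1$. The complex $A/P\Lot_AA/Q$ is supported at $\fm$, so Lemma \ref{shift} gives
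\[
\Tor^A_{2d-2}\bigl(H_\fm^{d-1}(A/P),H_\fm^{d-1}(A/Q)\bigr)\cong A/(P+Q)\neq0.\qedhere
\]
\end{proof}

The next proposition shows that this bound can be attained. It combines the finite determinacy of maximal Cohen--Macaulay modules with a periodicity argument of the kind used by Brenner for graded rings (\cite{Bre}).

\begin{proposition}\label{finite}
If $d=2$ and the stages of $A$ have finite residue fields, then $\wdim A=2$.
\end{proposition}
\begin{proof}
It suffices to show that the kernel of every map $A^a\to A^b$ is free. This kernel is $\Gamma(U,\mathcal E)$, where $\mathcal E$ is the kernel of $\CO_U^a\to\CO_U^b$. Each $U'$ is regular of dimension one, and $U\to U'$ is flat. So $\mathcal E$ is the pull-back of a vector bundle $\mathcal E'$ on some $U'$. We show that $\mathcal E$ is trivial.

The completion $S$ of $R'$ is a Cohen--Macaulay isolated singularity with perfect residue field. Hence it has a system of parameters $u,v$ which annihilates $\Ext^1_S(M,G)$ for all finite maximal Cohen--Macaulay modules $M$ and all finite modules $G$ (\cite[Chapter 6]{Yos}, \cite[Chapter 15]{LW}).

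Let $M$ and $M'$ be finite maximal Cohen--Macaulay $S$-modules of the same rank, and suppose that we are given an isomorphism between them modulo $(u^2,v^2)$. The obstruction to lifting its reduction modulo $(u^2,v)$ to a map $M\to M'/u^2M'$ lies in $v\Ext^1_S(M,M'/u^2M')=0$. In the same way, the reduction of such a lift modulo $u$ lifts to a map $M\to M'$. This map is surjective by Nakayama's lemma, hence bijective. Since the ring $S/(u^2,v^2)$ is finite, there are only finitely many isomorphism classes of such modules of each rank.

The finite $R'$-modules $\Gamma(U',(F^e)^*\mathcal E')$, $e\geq0$, are reflexive, hence maximal Cohen--Macaulay. By the above, two of them have isomorphic completions, and so they are isomorphic. Thus some $(F^e)^*\mathcal E'$ is isomorphic to its pull-back under a positive power of $F$. A bundle with this property is trivialized by a finite \'etale cover (\cite{LS}). By Lemma \ref{section}, $(F^e)^*\mathcal E$ is trivial, and so is $\mathcal E$ because $U$ is perfect.
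\end{proof}

\begin{proof}[Proof of parts (a) and (b) of the main theorem]
Every prime of height $d$ of $R$ lies under a prime of height $d$ of $R^+$, and all primes of $R^+$ have height at most $d$. Corollary \ref{upperplus} gives $\wdim R^+\leq2d-1$. For $d=1$ equality holds because $R^+$ is a domain and not a field. For $d\geq2$ we apply Theorem \ref{lower} and Propositions \ref{lower2} and \ref{finite} to the $d$-dimensional local rings of $R^+$. The other local rings have weak dimension at most $2d-3$.
\end{proof}

\subsection{The global dimension}

Let $R$ be an excellent domain of finite dimension $d\geq1$.

\begin{proposition}\label{plusone}
We have $\gldim R^+\geq\wdim R^++1$.
\end{proposition}
\begin{proof}
Choose a local ring $(A,\fm,\kappa)$ of $R^+$ whose weak dimension $w$ equals that of $R^+$, and put $h=\dim A\geq1$. Lemma \ref{cd}, applied to the stages, gives $\fd_A\kappa\leq h$. Lemma \ref{shift} gives $\Tor_h^A(\kappa,H^h_\fm(A))\cong\kappa$. So $\fd_A\kappa=h\leq w$.

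There is a module $N$ with $\fd_AN=w$ and $\Tor_w^A(N,\kappa)=0$. Indeed, if $w>h$, any module of flat dimension $w$ will do. If $w=h$, we can take $N=\kappa$ by Lemma \ref{indep}.

Suppose that $N$ has a projective resolution $P_\bullet$ of length $w$. Its terms are free since $A$ is local, and $P_w\to P_{w-1}$ is injective modulo $\fm$. So this map is split injective on every finitely generated free summand of $P_w$. It therefore remains injective after tensoring with any module, which contradicts $\fd_AN=w$. Hence $\gldim R^+\geq\gldim A\geq w+1$.
\end{proof}

We use two theorems of Osofsky. A family of idempotents $e_i$ is called \emph{independent} if $\prod_{i\in I}e_i\prod_{j\in J}(1-e_j)\neq0$ for all disjoint finite sets of indices $I$ and $J$.

\begin{theorem}[\cite{Oso1}, \cite{Oso2}]\label{Oso}
Let $B$ be a ring and $n\geq0$ an integer.
\begin{enumerate}[(a)]
\item If every ideal of $B$ is generated by at most $\aleph_n$ elements, then $\gldim B\leq\wdim B+n+1$.
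\item An ideal generated by $\aleph_n$ independent idempotents has projective dimension $n$.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{card}
If $R$ has at least $\aleph_n$ primes of height one, then $\gldim R^+\geq n$.
\end{proposition}
\begin{proof}
We may assume that $R$ is normal. Let $K$ be its fraction field and fix a prime $\fp$ of height one. For every other prime $\fq$ of height one, choose $a_\fq\in K$ with a simple pole at $\fq$ and a zero at $\fp$. Among these elements choose a family $(a_i)$ whose classes form an $\FF_p$-basis for the span of the $a_\fq$ in $K/(F-1)K$. An element of $(F-1)K$ has no simple poles, so every $\fq$ is a pole of some $a_i$. Each $a_i$ has finitely many poles, so the family has at least $\aleph_n$ members.

Choose $y_i\in(R_\fp)^+$ with $y_i^p-y_i=a_i$, and let $W$ be the quotient of $(R_\fp)^+$ by the radical of $\fp(R_\fp)^+$. In $W$ we have $y_i^p=y_i$, so $e_i=y_i^{p-1}$ is idempotent. By Artin--Schreier theory, the $K$-automorphisms of $\overline K$ can shift any finite number of the $y_i$ by prescribed elements of $\FF_p$. These automorphisms permute the primes of $W$. So any finite number of the $y_i$ take prescribed values in $\FF_p$ at some prime of $W$, and the $e_i$ are independent. Theorem \ref{Oso} (b) gives $\gldim W\geq n$.

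By Lemma \ref{indep} we have $W\Lot_{R^+}W\cong W$. Hence the $\Ext$ groups between $W$-modules are the same over $W$ and over $R^+$, and $\gldim R^+\geq\gldim W$.
\end{proof}

\begin{proof}[Proof of parts (c) and (d) of the main theorem]
The rings $R$ and $R^+$ have the same cardinality. So (c) follows from Proposition \ref{plusone} and Theorem \ref{Oso} (a). The latter, together with part (b), also shows that $\gldim R^+$ is finite if $|R|<\aleph_\omega$.

In the situation of (d), the ring $R$ is finite over a polynomial ring or a power series ring in $d\geq2$ variables $z_1,\dots,z_d$ over a field. The primes $(z_1-g(z_2))$ with $g(0)=0$ show that $R$ has $|R|$ primes of height one. If $|R|\geq\aleph_\omega$, then $\gldim R^+$ is infinite by Proposition \ref{card}.
\end{proof}

The corollary stated in the introduction is a special case of parts (a) and (c).

\end{document}
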